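\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Own}{\mathsf{Own}}
\newcommand{\Oth}{\mathsf{Other}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Heading}[1]{\smallskip\noindent{\bf #1}}
\begin{document}
\title{Convergence of Fictitious Play is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fictitious play is the classical model of learning in games: in every round,
each player best-responds to the empirical distribution of the opponent's past
actions. A game has the fictitious play property if these distributions always
approach equilibrium. Zero-sum games have the property, Shapley showed in 1964
that some games do not, and no general characterization has been found. We prove
that the property is undecidable. This holds already for two-player games of one
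fixed size, with integer payoffs and a unique equilibrium, which is pure and
strict. The result extends to global convergence of the best-response dynamics,
of multiplicative weights and of the replicator dynamics.
\end{abstract}

\section{Introduction}
Two players repeat a finite game. Each counts the actions that the other has used
so far, takes the frequencies as a forecast, and plays a best response to it.
This procedure, \emph{fictitious play}, was proposed by Brown~\cite{Brown} as a
way of reaching an equilibrium. A game has the \emph{fictitious play property} if
the frequencies approach the set of Nash equilibria, whatever the first moves are
and however ties are broken~\cite{MS}. Every zero-sum game has this
property~\cite{Robinson}. The $3\times3$ game in which one player wants to match
the opponent, and the other wants to be one step ahead modulo~$3$, does not: the
play cycles, and the laps grow geometrically~\cite{Shapley}. The question of which
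games have the property has since been studied class by class. Here we show that
no algorithm answers it, even for games of a fixed size whose only equilibrium is
strict.

\Heading{Related work.}
Convergence is known for dominance-solvable games~\cite{Nachbar}, games with
identical interests~\cite{MS} and nondegenerate $2\times n$ games~\cite{Berger}.
It can fail in coordination games~\cite{FY}, and it can be exponentially
slow~\cite{BFH}. The continuous-time process can be chaotic~\cite{SS}, and it can
cycle in a game with a unique, strict equilibrium~\cite{Viossat}. We know of no
earlier undecidability result for fictitious play. The closest result is that of
Andrade, Frongillo and Piliouras~\cite{AFP}. They show that the replicator dynamics
on matrix games is Turing complete, which makes reachability and convergence
questions undecidable for a \emph{given} initial point. We have to control all
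initial points, including those that encode no computation. We also treat a whole
family of learning processes with a single construction.

The idea of our reduction comes from Velner's proof that mean-payoff games with
Boolean objectives are undecidable~\cite{Velner}. A long-run average does not notice
a bounded number of rounds. Velner therefore lets each machine step occupy a
constant fraction of the whole history, alternating between a left and a right
side, and he adds gadgets that reset the simulation and that blame a player who
breaks its invariants. We apply this scheme to the averages seen by two myopic
learners.

Our reset gadget is a multi-stack version of Hooper's nested
simulations~\cite{Hooper,KO}, with an undo log as in~\cite{Bennett}. Hooper's
technique was brought to global stability questions in~\cite{BBKT}; see~\cite{BK}
for recent related work on a stochastic system. Coding stacks by real numbers and
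computing with piecewise constant velocities are standard~\cite{Moore,AMP}.

\Heading{Structure of this paper.}
Section~\ref{sec:def} defines the processes. Section~\ref{sec:red} describes the
reduction and explains informally why it works. Section~\ref{sec:proof} contains the
proofs and ends with the main theorem. Section~\ref{sec:disc} comments on the
construction and extends the result to other learning dynamics.

\section{Fictitious Play in Two-Player Games}\label{sec:def}
\Heading{Games.}
Player $i\in\{0,1\}$ has a finite set of actions and receives $U_i(a,b)$ when he
plays $a$ and his opponent plays $b$. Payoffs extend bilinearly to mixed actions.
The \emph{loss} of $a$ against $b$ is $\max_{a'}U_i(a',b)-U_i(a,b)$. An action with
loss at most $\epsilon$ is an \emph{$\epsilon$-best response}. An \emph{equilibrium}
is a pair of mixed actions that are best responses to each other. It is
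\emph{strict} if both are unique best responses, and then it is pure.

\Heading{Processes.}
A \emph{process} assigns, measurably, a mixed action $a_i(t)$ to each player and each
time $t\ge0$. Its \emph{empirical distributions} are
$\bar a_i(t)=\frac1t\int_0^t a_i$. In discrete time, $a_i$ is constant on each interval
$[k-1,k)$, called round $k$.

\Heading{Fictitious play.}
A \emph{fictitious play} is a discrete-time process in pure actions. Round~$1$ is
arbitrary, and in round $k+1$ player $i$ plays a best response to $\bar a_{1-i}(k)$.
In the \emph{alternating} variant, player~$1$ responds to $\bar a_0(k+1)$ instead. A
game has the \emph{fictitious play property} if, in every fictitious play, the distance
from $(\bar a_0(t),\bar a_1(t))$ to the set of equilibria tends to~$0$.

A process is a \emph{weakened fictitious play} (cf.~\cite{LC}) if, for almost all $t$,
each $a_i(t)$ is an $\epsilon(t)$-best response to $\bar a_{1-i}(t)$, where
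$\epsilon(t)\to0$. Both variants above are of this kind, with $\epsilon(t)=O(1/t)$. This
remains true when the players add arbitrary prior weights to their counts.

Throughout, $|\cdot|$ is the maximum norm.

\section{Reduction from the Halting Problem and an Overview of its
Correctness}\label{sec:red}
Fix a two-counter machine $M$ for which it is undecidable whether it halts on input
$m$, that is, when started with counter values $(m,0)$~\cite{Minsky}. We assume that
its initial state is not final. Given $m$, we build a game in two layers. In the first,
each player outputs vectors and reacts to the average output of his opponent. The second
turns these reactions into best responses.

\Heading{Rules and solutions.}
A \emph{rule} for player $i$ consists of a finite list $H_i$ of rational affine
functions on $\R^{12}$, called \emph{tests}, and a map
$f_i:\{+1,-1\}^{H_i}\to\Q^{12}$. We read $\sigma_h=+1$ as the answer ``yes'' to the
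question $h\ge0$, and we call $f_i(\sigma)$ the \emph{output} for the answers $\sigma$.
The vector $\sigma$ is \emph{$\delta$-correct at $y$} if $\sigma_hh(y)\ge-\delta$ for all
$h\in H_i$. Let $\mathcal F_i^\delta(y)$ be the convex hull of the outputs for all
$\sigma$ that are $\delta$-correct at $y$.

Let $\delta=\delta(t)\ge0$. A \emph{$\delta$-solution} is a pair of Lipschitz curves
$X_0(t),X_1(t)$ in $\R^{12}$, defined on an interval of positive times, such that almost
everywhere
\[
 \mathrm{dist}\bigl(\dot X_i(t),\,\mathcal F_i^{\delta(t)}(x_{1-i}(t))\bigr)\le\delta(t),
 \qquad\text{where } x_i(t)=X_i(t)/t .
\]
We call $X_i$ the \emph{total} and $x_i$ the \emph{state} of player $i$. A $0$-solution
is \emph{exact}. Even in an exact solution, a tied test may be answered either way. If
$\dot X_i=w$ on $[t,t']$, then $x_i(t')=w+(x_i(t)-w)\,t/t'$.

\Heading{From rules to games.}
Fix two rules, start states $x_0^\circ,x_1^\circ\in\Q^{12}$ and an integer $T\ge1$. In the
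game $G(T)$, the actions of player $i$ are the vectors $\sigma\in\{+1,-1\}^{H_i}$ and a
\emph{start action} $*$. Their \emph{weights} are $w(\sigma)=(1,f_i(\sigma))$ and
$w(*)=T\cdot(1,x_i^\circ)$. For a test $h$, let $\hat h$ be the linear function on $\R^{13}$
with $\hat h(1,y)=h(y)$. Against a pure action $b$, put
\[
 U_i(\sigma,b)=\sum_{h\in H_i}\sigma_h\,\hat h(w(b)),\qquad
 U_i(*,b)=-1-\sum_{h\in H_i}|\hat h(w(b))| .
\]
The action $*$ always has loss at least $1$. Against a mixed action with expected weight
$W$,
\begin{equation}\label{eq:loss}
 \text{the loss of }\sigma\text{ is }\ 2\!\!\sum_{h:\ \sigma_h\hat h(W)<0}\!\!|\hat h(W)| .
\end{equation}
So a best response answers all tests correctly. (This is the familiar fact that a
hyperplane arrangement is a power diagram~\cite{Aurenhammer}.)

It remains to choose the rules. The state of player $i$ consists of four \emph{ramps} $p_j$,
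indexed by the $j\in\mathbb Z/8$ with $j\equiv i\pmod 2$, a \emph{data} vector in $\R^7$, and a
\emph{flag}. The rules are built from four gadgets: reset, clock, sim and blame.

\subsubsection{The reset gadget.}
The data may start with any content, so we wrap $M$ in a program that keeps restarting it.

The program runs on a machine with finite control and six stacks over a finite alphabet. A
configuration consists of a control state and six finite or infinite words, written top first.
A \emph{transition} $\tau=(q,\alpha)$ is a control state $q\ne\mathit{stop}$ together with a
vector $\alpha$ of six top symbols. It determines a state $\nxt(\tau)$ and one operation per
stack: push a fixed word, possibly empty, or remove a fixed word from the top. If the word to be
removed is not there, that stack may take any content. A run ends when it reaches
$\mathit{stop}$ or when a stack is empty.

The stacks are $\mathsf L,\mathsf R,\mathsf C_1,\mathsf C_2$, a log $\mathsf E$ and a call stack
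$\mathsf S$. The alphabet contains a \emph{token} $\bullet$ and a marker $\#$. The value of
counter $l$ is the number of tokens on top of $\mathsf C_l$. The procedure $\mathrm{Run}$ works on
a \emph{side} $\Own\in\{\mathsf L,\mathsf R\}$, and $\Oth$ is the remaining side.
\begin{enumerate}
\item If the top of $\Own$ is not a token, return.
\item Pop $\Own$. Push $\#$ on $\Oth$, push $\bullet^m\#$ on $\mathsf C_1$, and push $\#$ on
 $\mathsf C_2$. Put $M$ in its initial state.
\item While the top of $\Own$ is a token: move it to $\Oth$; execute one instruction of $M$, going
 to $\mathit{stop}$ if $M$ halts; push the change of the counters on $\mathsf E$; call
 $\mathrm{Run}$ on side $\Oth$.
\item While the top of $\Oth$ is a token: call $\mathrm{Run}$ on side $\Oth$; pop $\Oth$ and push a
 token on $\Own$; pop $\mathsf E$ and undo the recorded change.
\item Pop $\Oth$ and push a token on $\Own$. Remove $\bullet^m\#$ from $\mathsf C_1$, pop
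 $\mathsf C_2$, and return.
\end{enumerate}
The \emph{main loop} repeats forever: push a token on $\mathsf L$, and call $\mathrm{Run}$ on side
$\mathsf L$.

The side and the state of $M$ are kept in the finite control. A call pushes the return point and the
state of $M$ on $\mathsf S$. A return pops this symbol, restores the state of $M$, flips the side and
resumes at the return point. An unexpected symbol means ``return to the main loop'' on $\mathsf S$,
and ``no change'' on $\mathsf E$. The \emph{intended run} starts in the main loop with $\#^\omega$ on
every stack. The control states and the alphabet do not depend on $m$; only the word $\bullet^m\#$
does.

\Heading{Coding.}
Let the symbols be $0,\dots,k-1$ and put $B=2k+1$. For a symbol $\beta$, let
$\psi_\beta(y)=(2\beta+1+y)/B$ and $J_\beta=\psi_\beta([0,1])$. These intervals are at distance at least
$1/B$ from each other. The \emph{code} of an infinite word $\beta_1\beta_2\cdots$ is
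$\lim_l\psi_{\beta_1}\circ\dots\circ\psi_{\beta_l}(0)$. It lies in $J_{\beta_1}$, at distance at least
$B^{-2}$ from the endpoints. Pushing a word applies the corresponding composition of the maps
$\psi_\beta$, and removing it applies the inverse. Hence a transition $\tau$ acts on the six codes by a
coordinatewise affine bijection $\Psi_\tau$ of $\R^6$, with slopes between $B^{-m-1}$ and $B^{m+1}$.

Number the transitions $1,\dots,\Theta$, and set
\[
 \rho=1000\,\Theta B^{m+1},\qquad \kappa=\rho^{-2},\qquad
 p^*=\frac{1-\rho^{-2}}{1-\rho^{-8}},\qquad \gamma=p^*/\rho .
\]
A point $v=(c,s)\in\R\times\R^6$ will hold the previous transition in $c$ and the stacks in $s$. For
each $\tau'$ with $\nxt(\tau')\neq\mathit{stop}$ and each $\alpha$ there is an \emph{inner box}
\[
 Q(\tau',\alpha)=[\tau'-\tfrac15,\tau'+\tfrac15]\times J_{\alpha_1}\times\dots\times J_{\alpha_6}.
\]
Widening it by $1/(3B)$ in every direction gives its \emph{outer box}. The outer boxes are pairwise
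disjoint. The box \emph{selects} the transition $\tau=(\nxt(\tau'),\alpha)$, and on its outer box we
define the affine map
\[
 \varphi(c,s)=\bigl(\tau,\ \Psi_\tau(s)-\kappa\,\Psi_{\tau'}^{-1}(s)\bigr).
\]
Let $\Lambda$ be an integer with $|\varphi|\le\Lambda/2$ on all outer boxes.

In the next three gadgets we describe the output of one player. The letters $p_j$, $d$ and $z$ refer to
the ramps, data and flag of his \emph{opponent}, and every condition is evaluated from the answers to
the tests.

\subsubsection{The clock gadget.}
The player tests $p_j\ge\gamma$ for the four ramps of the opponent. The opponent's \emph{position} is
the index $j$ with the answer yes for $j$ and no for $j-2$. If there is not exactly one such index, a
fixed default index is used. The player \emph{pushes} ramp $j+1$: he outputs $1$ on this ramp and $0$ on
his other three.

The clock is meant to go through \emph{phases} $n=1,2,\dots$, where ramp indices are read modulo $8$. In
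phase $n$ the positions are $n$ and $n+1$, so ramps $n+1$ and $n+2$ are pushed. Meanwhile $p_n$ decays
from about $1$ to $\gamma$, which multiplies the time by about $\rho$. The owner of ramp $n$ is the
\emph{sender} of the phase, and the other player is the \emph{receiver}.

\subsubsection{The sim gadget.}
Let $j$ be the opponent's position. The player's \emph{window is open} if $\frac14\le p_j\le\frac12$. If
it is open and $d/p_j$ lies in exactly one outer box, then on data coordinate $l$ he outputs
\[
 +\tfrac{\rho\Lambda}2\quad\text{if }(1-3p_j)\Lambda\le p_j\,\varphi_l(d/p_j),
 \qquad -\tfrac{\rho\Lambda}2\quad\text{otherwise.}
\]
In all other cases his data output is $0$. After multiplication by $p_j$, membership of $d/p_j$ in a box
is a conjunction of affine tests. For each box, the displayed comparison is an affine test as well.

The ratio $v=d/p_n$ is constant during phase $n$. The moment at which the receiver's output changes sign
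is an affine function of $\varphi_l(v)$. Thus a real number passes from one player to the other through
the \emph{duration} of an action.

\subsubsection{The blame gadget.}
The player \emph{raises the alarm} if one of the following holds:
\begin{itemize}
\item $z\ge\frac1{10}$;
\item $p_j\ge\gamma/2$ and $p_{j+4}\ge\gamma/2$ for some $j$;
\item his window is open and $d/p_j$ lies in no inner box, where $j$ is the opponent's position.
\end{itemize}
His flag output is $1$ if he raises the alarm, and $0$ otherwise.

Finally, if $z\ge\frac12$, player $i$ disregards all of the above and outputs the \emph{exit vector}
$x_i^*$. This is a rational vector with flag $1$ at which no test of his opponent vanishes. Such a vector
can be computed, since every test is either one of the two flag tests or a nonzero affine function of the
other coordinates. The two players have the same number of tests, and this number does not depend on $m$.

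\Heading{The start state.}
Let $\hat\tau_0,\hat\tau_1,\dots$ be the transitions of the intended run, and let $\hat s_n$ be the code of
its stacks after $n$ steps. Put $v_0=(0,\hat s_0)$ and $v_1=(\hat\tau_0,\hat s_1)$. Let
$P^*=(p_n,\dots,p_{n+7})$ be the vector with
\begin{equation}\label{eq:Pstar}
 p_{n-j}=p^*\rho^{-j}\quad(0\le j\le6),\qquad p_{n+1}=1-\rho^{-1}+p^*\rho^{-7}.
\end{equation}
In the start state $x^\circ=(x_0^\circ,x_1^\circ)$, the ramps are given by (\ref{eq:Pstar}) with $n=1$, the
sender of phase~$1$ has data $p^*v_1$, the receiver has data $\gamma v_0$, and both flags are $0$.

\subsubsection{Correctness of the reduction.}
Suppose that $M$ halts on $m$. If a flag becomes large, the alarms sustain each other and both players
exit. Otherwise the second alarm condition forces the clock into its regular cycle, and the third keeps
the data inside the boxes. In the limit, the data then describe an infinite run of the stack machine. No
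such run exists, because the reset gadget eventually starts a fresh simulation that is long enough for $M$
to halt. So every process exits.

Suppose that $M$ does not halt on $m$. From the start state, each phase performs one step of the intended
run. The errors due to discrete time decay geometrically from phase to phase, while the stacks grow very
slowly. So no symbol is ever misread, no alarm is raised, and the ramps oscillate forever.

\section{Detailed Proof}\label{sec:proof}
We first analyze the reset gadget and a single phase. Subsections~\ref{sub:halt} and~\ref{sub:nohalt} treat
the two directions of the reduction, and Subsection~\ref{sub:end} completes it.

Unless stated otherwise, the constants in $O(\cdot)$ and the thresholds in ``sufficiently small'' are
computable from $m$, and do not depend on $T$, on the time or on the phase. In Lemma~\ref{lem:phase} and its
applications, the states have norm at most $1$ plus the largest norm of an output or a start state. A
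$\delta$-solution with $\delta\le1$ preserves this bound.

The \emph{budget} of a call of $\mathrm{Run}$ is the number of tokens, possibly infinite, on top of its own
side when the call is made.

\begin{lemma}\label{lem:reset}
(i) If $M$ halts on $m$, then every run of the stack machine, from every configuration, is finite.
(ii) Otherwise the intended run is infinite. After $n$ steps, each stack holds its initial content with
$O(\log^2(n+2))$ symbols on top of it.
\end{lemma}
\begin{proof}
We claim that a call with finite budget $j$, unless the run ends during it, returns with all stacks restored
and simulates the first $\max(j-1,0)$ steps of $M$ on $m$. This is clear for $j=0$. For $j>0$, line~2 puts a
marker on $\Oth$, so the nested calls have budgets $1,\dots,j-1$ in line~3 and $j-1,\dots,1$ in line~4. By
induction they change nothing. Hence line~3 simulates $j-1$ steps above the markers, line~4 undoes them, and
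line~5 undoes line~2. This proves the claim. Similarly, a call with infinite budget simulates $M$ until the
run ends.

(i) Let $M$ halt after $r$ steps, and suppose that some run is infinite. Then every call made during this run
has budget at most $r$, and returns. Apart from these calls, the run consists of the rest of the activation in
which it starts, then the rest of the activation to which that one returns, and so on. We call these
activations \emph{old}.

No old activation is the main loop, because the budgets of the main loop's calls increase by one each time. No
old activation lasts forever: the budgets of its calls increase in line~3, and they are finite and decrease in
line~4. So there are infinitely many old activations.

Let $j_l$ be the number of tokens on top of the own side of the $l$-th old activation when it returns. The next
one resumes just after a call in line~3 or~4, and finds these tokens on its side $\Oth$. It moves all of them to
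its own side in line~4 and adds one in line~5. Therefore $j_{l+1}\ge j_l+1$. Once $j_l\ge r+2$, the next
activation makes a call in line~4 with budget at least $j_l-1>r$, a contradiction.

(ii) By the claim, the $j$-th pass of the main loop makes a call with budget $j$, which returns. No initial
symbol is ever popped. During this pass at most $j+1$ activations are open, and each accounts for at most
$j+m+1$ symbols on each stack. A call with budget $j\ge2$ makes two calls with budget $j-1$, so the pass takes at
least $2^{j-1}$ steps. The bound follows. \qed
\end{proof}

The data will turn out to obey the recurrence
\begin{equation}\label{eq:rec}
 v_{n+1}=\kappa v_{n-1}+\varphi(v_n)+\xi_n,\qquad v_n=(c_n,s_n),
\end{equation}
with small errors $\xi_n$. The term $\kappa v_{n-1}$ is what remains of the receiver's old data. The map
$\varphi$ was chosen to cancel it.

\begin{lemma}\label{lem:defect}
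Let $v_n$ lie in the inner box $Q(\tau',\alpha)$, which selects $\tau$. Assume (\ref{eq:rec}) and
$|c_{n-1}|\le\Theta+1$. Then $|c_{n+1}-\tau|\le\frac1{100}+|\xi_n|$ and
\[
 |s_{n+1}-\Psi_\tau(s_n)|\le\tfrac12\,|s_n-\Psi_{\tau'}(s_{n-1})|+|\xi_n| .
\]
\end{lemma}
\begin{proof}
The first bound holds because $\kappa(\Theta+1)\le\frac1{100}$. Up to the error $\xi_n$, the vector
$s_{n+1}-\Psi_\tau(s_n)$ equals $\kappa\,(s_{n-1}-\Psi_{\tau'}^{-1}(s_n))$. The slopes of $\Psi_{\tau'}^{-1}$ are at
most $B^{m+1}$, and $\kappa B^{m+1}\le\frac12$. \qed
\end{proof}

A pair of states is \emph{ready for phase $n$} if $p_n$ and $p_{n+1}$ lie in $[0.9,1.1]$, $p_{n-1}=\gamma$, and the
other five ramps have absolute value at most $\gamma/4$. For such a pair, let $P=(p_n,\dots,p_{n+7})$, let $v$ be
the sender's data divided by $p_n$, and let $u$ be the receiver's data divided by $\gamma$.

Put $b_j=1$ for $j\in\{n+1,n+2\}$, and $b_j=0$ for the other ramps. Let $\Phi(P)$ be the vector with entries
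$b_j+(p_j-b_j)\gamma/p_n$, listed for $j=n+1,\dots,n+8$. The ready vectors form a convex set, on which $\Phi$ has
Lipschitz constant at most $\gamma/0.9+1.1\gamma/0.81<\frac12$. The vector $P^*$ is ready. Substituting
$\gamma/p^*=\rho^{-1}$ and $1-\rho^{-2}+p^*\rho^{-8}=p^*$ shows that $\Phi(P^*)=P^*$.

\begin{lemma}\label{lem:phase}
Let $\delta\ge0$ be a sufficiently small constant. Let a $\delta$-solution be ready for phase $n$ at time $t$, with
values $P,u,v$. Put $Z=t\,p_n(t)$, and let $t'$ be the first later time at which $p_n=\gamma$. The following hold
as long as both flags are at most $\frac13$.
\begin{enumerate}
\item We have $t'=Z/\gamma+O(\delta t)$. During $[t,t']$, up to errors $O(\delta t)$, the totals of ramps $n+1$ and
 $n+2$ grow at rate $1$, while the totals of the other ramps and of the sender's data are constant.
\item During $[t,t']$ the sender's window is closed. The receiver's window is open only with position $n$. It is
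 open during $(2Z,4Z)$ and closed outside, up to $O(\delta t)$ at both ends.
\item At time $t'$ the solution is ready for phase $n+1$, with $P'=\Phi(P)+O(\delta)$ and $u'=v+O(\delta)$. If $v$
 lies in an inner box, then $v'=\kappa u+\varphi(v)+O(\delta+|P-P^*|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Because of the bound on the flags, no $\delta$-correct answer leads to an exit vector. Let $t_1$ be the first time
at which $p_n\le\gamma+\delta$. Consider the times $\theta\in[t,t_1)$ up to which $p_{n+1}>\frac12$ and
$|p_j|<\gamma/2$ for $j=n+3,\dots,n+6$. At such a time the sender's position is $n$, and the receiver's position is
$n+1$ or $n-1$. So the receiver pushes ramp $n+1$, and the sender pushes ramp $n+2$ or $n$. It follows that
\[
 p_{n+1}\ge0.9-\delta,\qquad |p_j|\le\gamma/4+\delta\ \ (n+3\le j\le n+6),\qquad
 p_{n-1}\le\gamma t/\theta+\delta .
\]
The first two bounds show that all of $[t,t_1)$ consists of such times. By the third, position $n-1$ is possible
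only for $\theta\le t+O(\delta t)$. After that, the sender pushes ramp $n+2$. Therefore
$t_1=Z/\gamma+O(\delta t)$.

At time $t_1$ we have $p_{n-1}\le2\gamma^2+O(\delta)$ and $p_{n+2}\ge0.9$. States move at speed $O(1/t)$, so the
receiver's position remains $n+1$ for a further time proportional to $t$. The sender keeps pushing ramp $n+2$, and
$p_n$ reaches $\gamma$ within time $O(\delta t)$. On $[t_1,t']$ the sender's position is $n$ or $n+2$.

The ramp that the sender examines for his window is thus $p_{n+1}\ge0.9-O(\delta)$ or
$p_{n-1}\le\gamma+O(\delta)$. His window is closed, and his data output is $0$. The receiver examines
$p_n=Z/\theta+O(\delta)$ or, on $[t_1,t']$, possibly $p_{n+2}\ge0.9-O(\delta)$. This proves items 1 and 2. Dividing
the totals by $t'$ gives $P'=\Phi(P)+O(\delta)$ and $u'=v+O(\delta)$. Readiness follows, since $t'/t\ge0.8/\gamma$.

Now let $v$ lie in an inner box. Throughout the window, the ratio that the receiver tests is $v+O(\delta)$, so he
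identifies the corresponding outer box. His output on coordinate $l$ changes from positive to negative at time
$(3+\varphi_l(v)/\Lambda)Z+O(\delta t)$. Up to $O(\delta t)$, his total on that coordinate therefore grows by
\[
 \tfrac{\rho\Lambda}2\,Z\Bigl[\bigl(1+\tfrac{\varphi_l(v)}\Lambda\bigr)-\bigl(1-\tfrac{\varphi_l(v)}\Lambda\bigr)\Bigr]
 =\rho Z\varphi_l(v).
\]
His data total was $\gamma ut$ at time $t$, and he is the next sender. Hence
\[
 v'=\frac{\gamma^2u/p_n(t)+\rho\gamma\,\varphi(v)}{p_{n+1}(t')}+O(\delta).
\]
Both $p_n(t)$ and $p_{n+1}(t')$ equal $p^*+O(\delta+|P-P^*|)$, and $p^*=\rho\gamma$. \qed
\end{proof}

Consider consecutive phases, with values $P_n,v_n$ and with $\delta\le\delta_n$ during phase $n$, where $\delta_n$ is
nonincreasing. Lemma~\ref{lem:phase} gives
\begin{equation}\label{eq:contract}
 |P_{n+1}-P^*|\le\tfrac12|P_n-P^*|+O(\delta_n).
\end{equation}
If $v_n$ lies in an inner box, it also gives (\ref{eq:rec}) with
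\begin{equation}\label{eq:xi}
 \xi_n=O(\delta_{n-1}+|P_n-P^*|).
\end{equation}

\subsection{If $M$ halts, then every fictitious play converges}\label{sub:halt}
An \emph{entire} solution is an exact solution on $(0,\infty)$ with bounded states. Its totals tend to $0$ as
$t\to0$, so its states are averages of past outputs. It is \emph{quiet} if both flags are always below $\frac14$. A
quiet solution never uses an exit vector. Hence the ramps of each player are nonnegative and sum to $1$, and their
totals never decrease. The next two lemmas do not assume that $M$ halts.

\begin{lemma}\label{lem:flags}
In an entire solution that is not quiet, both flags tend to $1$. In a quiet solution, no player is forced to raise the
alarm throughout an interval $(t,2t)$, and $p_j$ and $p_{j+4}$ are never both at least $\gamma$.
\end{lemma}
\begin{proof}
If a player is forced to raise the alarm on $(t,2t)$, his flag is at least $\frac12$ at time $2t$. This cannot happen
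in a quiet solution. Two ramps that are at least $\gamma$ at time $t$ exceed $\gamma/2$ on $(t,2t)$, which gives the last
claim.

Suppose that a flag is at least $\frac14$ at time $t$. It is at least $\frac18$ on $[t,2t]$, so the other player is forced
to raise the alarm there. At time $2t$ both flags exceed $\frac1{10}$. From then on both flag outputs are $1$. \qed
\end{proof}

\begin{lemma}\label{lem:sync}
Every quiet solution is, at some time, ready for some phase.
\end{lemma}
\begin{proof}
Suppose that $p_j>\gamma$. By Lemma~\ref{lem:flags}, $p_{j+4}<\gamma$, and at most one of $p_{j-2},p_{j+2}$ is at least
$\gamma$. So the position of the owner of ramp $j$ is $j$ or $j-2$. It is $j$ if $p_{j-2}<\gamma$, and it is $j-2$ if
$p_{j-2}>\gamma$. We use this repeatedly.

Call a time \emph{$n$-clean} if $p_n,p_{n+1}>\gamma$ and $p_{n-1},p_{n-2}\le\gamma$. We first find a clean time. Choose $j$
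with $p_j(1)\ge\frac14$. On $[1,2]$ we have $p_j\ge\frac18$, so the other player pushes only ramps $j-1$ and $j+1$. One of
these is at least $\frac14$ at time $2$. Thus, for some $n$, both $p_n$ and $p_{n+1}$ are at least $\frac18$ at time $2$,
and at least $\frac1{16}$ on $[2,4]$. On this interval $p_{n-4},p_{n-3}<\gamma$, and ramp $n-2$ is not pushed. There are
three cases at time $4$.
\begin{itemize}
\item If $p_{n-2}>\gamma$, then this was so on all of $[2,4]$. Ramp $n-1$ was pushed throughout, and time $4$ is
 $(n-2)$-clean.
\item If $p_{n-2}\le\gamma<p_{n-1}$, then time $4$ is $(n-1)$-clean.
\item Otherwise time $4$ is $n$-clean.
\end{itemize}

Now start from an $n$-clean time. While $p_n,p_{n+1}>\gamma$, ramp $n-2$ is not pushed, so $p_{n-2}<\gamma$ after the
starting instant. Hence ramp $n+1$ is pushed, $p_{n+1}$ does not decrease, and $p_{n-1}<\gamma$ after the starting instant.
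Hence ramp $n+2$ is pushed, and $p_n$ decays until it equals $\gamma$. At that moment $p_{n-2},p_{n+4}<\gamma$, so
$p_{n+2}\ge1-3\gamma$, and the time is $(n+1)$-clean.

After two such periods we reach an $l$-clean time with $p_l,p_{l+1}\ge1-3\gamma$, so that all other ramps are at most
$3\gamma$. The third period multiplies the time by at least $0.9/\gamma$. At its end $p_l=\gamma$, both $p_{l+1}$ and $p_{l+2}$
are at least $1-3\gamma$, and the other ramps are at most $3\gamma^2/0.9\le\gamma/4$. The solution is then ready for phase
$l+1$. \qed
\end{proof}

\begin{lemma}\label{lem:noquiet}
If $M$ halts on $m$, then there is no quiet solution.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sync} and~\ref{lem:phase}, a quiet solution passes through infinitely many consecutive phases. Every $v_n$
lies in an inner box. Otherwise, the boxes being closed, the receiver would be forced to raise the alarm on $(2Z,4Z)$,
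contrary to Lemma~\ref{lem:flags}. By (\ref{eq:contract}) and (\ref{eq:xi}), the recurrence (\ref{eq:rec}) holds with
$\xi_n\to0$.

Let $\tau_n$ be the transition selected by the box of $v_n$. By Lemma~\ref{lem:defect}, for large $n$ the box of $v_{n+1}$ has
the form $Q(\tau_n,\alpha)$, and $|s_{n+1}-\Psi_{\tau_n}(s_n)|\to0$. By compactness, some subsequence of the shifts of
$(\tau_n,s_n)_n$ converges termwise to a sequence $(\tau'_j,s'_j)_{j\ge0}$. In this sequence,
$s'_{j+1}=\Psi_{\tau'_j}(s'_j)$, the control state of $\tau'_{j+1}$ is $\nxt(\tau'_j)$, and each coordinate of $s'_j$ lies in
the interval $J_\beta$ of the top symbol $\beta$ named by $\tau'_j$.

Assign a finite or infinite word $\omega(y)$ to each $y\in[0,1]$ as follows. It is empty if $y$ lies in no $J_\beta$, and
$\omega(\psi_\beta(y))=\beta\,\omega(y)$. Under $\omega$, the maps $\Psi_\tau$ perform the prescribed pushes. They also perform
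the prescribed removals whenever the word to be removed is present. So the words of the vectors $s'_j$ form an infinite run of
the stack machine. This contradicts Lemma~\ref{lem:reset}(i). \qed
\end{proof}

Let $\sigma_i^*$ be the vector of correct answers at $x^*_{1-i}$. It is unique because no test vanishes there, and
$f_i(\sigma_i^*)=x_i^*$. By (\ref{eq:loss}), $\sigma^*=(\sigma_0^*,\sigma_1^*)$ is a strict equilibrium of $G(T)$.

\begin{proposition}\label{prop:halt}
If $M$ halts on $m$, then for every $T$ and every weakened fictitious play in $G(T)$, the empirical distributions converge to
$\sigma^*$. So do the actions $a_i(t)$, outside a null set of times.
\end{proposition}
\begin{proof}
Let $X_i(t)$ consist of the last twelve coordinates of $\int_0^tw(a_i)$. By Markov's inequality, $a_i(t)$ gives probability at
most $\sqrt{\epsilon(t)}$ to actions with loss above $\sqrt{\epsilon(t)}$. For large $t$ these include $*$. So the expected
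weight of $\bar a_i(t)$ is $(1+o(1),x_i(t))$. By (\ref{eq:loss}), the remaining actions are $o(1)$-correct at $x_{1-i}(t)$. Thus
$(X_0,X_1)$ is a $\delta$-solution with bounded states and $\delta(t)\to0$.

Suppose that both flags exceed $\frac34$ at arbitrarily late times. Once $\delta$ is small, this condition persists, because all
$\delta$-correct answers then give the exit vectors. Hence $x_i(t)\to x_i^*$. By (\ref{eq:loss}), $a_i(t)\to\sigma_i^*$, and so
$\bar a_i(t)\to\sigma_i^*$.

Otherwise the smaller flag is at most $\frac34$ at all late times. We pass to a limit, as in~\cite{BHS}. The curves
$t\mapsto X_i(\lambda t)/\lambda$ are uniformly Lipschitz, so they converge locally uniformly along some sequence
$\lambda\to\infty$. For each $y$ we have $\mathcal F_i^\delta(y')\subseteq\mathcal F_i^0(y)$ when $y'$ is close to $y$ and $\delta$
is small. Since $\mathcal F_i^0(y)$ is closed and convex, the limit is an entire solution. Its smaller flag never exceeds $\frac34$,
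so it is quiet by Lemma~\ref{lem:flags}. This contradicts Lemma~\ref{lem:noquiet}. \qed
\end{proof}

\subsection{If $M$ does not halt, then the play oscillates}\label{sub:nohalt}
The constants $\eta_1$ and $\eta$ below can be computed from $m$ without knowing whether $M$ halts.

\begin{lemma}\label{lem:track}
Suppose that $M$ does not halt on $m$. There is $\eta_1>0$ with the following property. If $v_0,v_1$ are the start values and
(\ref{eq:rec}) holds with $|\xi_j|\le\eta_1(3/4)^j$ for $1\le j<n$, then $v_n$ lies in an inner box that selects $\hat\tau_n$, at
distance at least $1/(2B^2)$ from its boundary.
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=1$ is immediate. Put $e_j=s_j-\Psi_{\hat\tau_{j-1}}(s_{j-1})$, so that $e_1=0$. By
Lemma~\ref{lem:defect} and the induction hypothesis, $|c_n-\hat\tau_{n-1}|\le\frac1{100}+\eta_1$, and
$|e_j|\le4\eta_1(3/4)^j$ for $j\le n$.

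Fix a stack, and let $g_j\ge0$ be its height above its initial content after $j$ steps of the intended run. In the coordinate of
this stack,
\[
 s_{j+1}-\hat s_{j+1}=B^{g_j-g_{j+1}}(s_j-\hat s_j)+e_{j+1}.
\]
Therefore, in this coordinate,
\[
 |s_n-\hat s_n|\le\sum_{j=2}^nB^{g_j-g_n}|e_j|\le4\eta_1\sum_{j\ge2}B^{g_j}(3/4)^j .
\]
By Lemma~\ref{lem:reset}(ii), the last series has a computable finite bound. Choose $\eta_1\le\frac1{100}$ so that the right side is
at most $1/(2B^2)$. The coordinates of $\hat s_n$ are at distance at least $B^{-2}$ from the endpoints of their intervals, and
$\nxt(\hat\tau_{n-1})\neq\mathit{stop}$. The claim follows. \qed
\end{proof}

\begin{proposition}\label{prop:nohalt}
Suppose that $M$ does not halt on $m$. There is $\eta>0$ such that every $\delta$-solution on $[t_0,\infty)$ with
$x(t_0)=x^\circ$ and $\delta(t)\le\eta\sqrt{t_0/t}$ passes through infinitely many phases and keeps both flags below $\frac1{20}$.
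In particular, its states have no limit.
\end{proposition}
\begin{proof}
Consider the solution up to the first time, if there is one, at which a flag reaches $\frac1{20}$. Lemma~\ref{lem:phase} applies
until then. The start state is ready for phase $1$, with $P_1=P^*$, $u=v_0$ and $v=v_1$. Each phase multiplies the time by more
than $4$, so we may take $\delta_n=\eta\,2^{1-n}$. By (\ref{eq:contract}), $|P_n-P^*|=O(\eta\,(3/4)^n)$. For $\eta$ sufficiently
small, induction with (\ref{eq:xi}) and Lemma~\ref{lem:track} shows that every $v_n$ lies in an inner box with margin $1/(2B^2)$.

We check that no $\delta$-correct answer raises the alarm during phase $n$.
\begin{itemize}
\item The flags are at most $\frac1{20}$.
\item Each pair $\{j,j+4\}$ contains one of the ramps $n+3,\dots,n+6$, and these are at most $\gamma/4+O(\eta)$.
\item Only the receiver's window opens, and the ratio that he tests is $v_n+O(\eta)$, which is inside an inner box with a fixed
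 margin.
\end{itemize}
So the totals of the flags grow at rate at most $\eta$, and the flags never exceed $\eta<\frac1{20}$. Hence the phases go on
forever. Each ramp is at least $0.9$ at arbitrarily late times, and equals $\gamma$ at arbitrarily late times. \qed
\end{proof}

\subsection{Completing the reduction}\label{sub:end}
\begin{lemma}\label{lem:unique}
For all $m$ and $T$, the only equilibrium of $G(T)$ is $\sigma^*$.
\end{lemma}
\begin{proof}
An equilibrium does not use $*$. Let $x_i$ be the expected output of player $i$ in it. By (\ref{eq:loss}), $X_i(t)=tx_i$ is an
entire solution. Its states are constant, so it is not quiet, by Lemmas~\ref{lem:sync} and~\ref{lem:phase}. By
Lemma~\ref{lem:flags}, both flags equal $1$. All correct answers then give the exit vectors. So $x_i=x_i^*$, and the only best
responses are $\sigma_0^*$ and $\sigma_1^*$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
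There are an integer $N$ and an algorithm that maps each $m$ to an $N\times N$ game with integer payoffs and a unique equilibrium,
which is strict, such that:
\begin{enumerate}
\item If $M$ halts on $m$, then every weakened fictitious play converges to the equilibrium.
\item Otherwise there is a first round after which every fictitious play, simultaneous or alternating and with any tie-breaking,
 never uses an equilibrium action, and its empirical distributions have no limit.
\end{enumerate}
In particular, the fictitious play property is undecidable for $N\times N$ games.
\end{theorem}
\begin{proof}
We take $G(T)$, for a value of $T$ chosen below, and multiply the payoffs by a common denominator. Each player has
$N=2^{|H_0|}+1$ actions, and $N$ does not depend on $m$. Item~1 and the statement about the equilibrium follow from
Proposition~\ref{prop:halt} and Lemma~\ref{lem:unique}.

For item~2, let the first round be $(*,*)$. The action $*$ is never played again. Put $\theta=t+T-1$. For $t\ge1$, the vector
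$\int_0^tw(a_i)$ has the form $(\theta,X_i(\theta))$, with $X_i(T)=Tx_i^\circ$. By (\ref{eq:loss}), the action played at time
$\theta$ is correct at the opponent's state at some time within distance $1$ of $\theta$. States move at speed $O(1/\theta)$. So
$(X_0,X_1)$ is a $\delta$-solution on $[T,\infty)$ with $\delta(\theta)=C/\theta$, where $C$ is computable and independent of $T$.

Choose $T\ge C/\eta$. Then Proposition~\ref{prop:nohalt} applies with $t_0=T$. The flags stay below $\frac1{20}$, so $\sigma_i^*$,
which answers yes to $z\ge\frac12$, is never played. If the empirical distributions had a limit, then so would the states, which is
not the case. \qed
\end{proof}

\section{Discussion}\label{sec:disc}
\Heading{Further intuition.}
In a mean-payoff game, an adversary chooses when to blame and can wait as long as he likes in a reset gadget~\cite{Velner}. Here
nobody plans ahead, so both jobs have to be automatic.

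Blame is handled by two thresholds. Near the lower one, ties allow a solution to raise the alarm part of the time without ever
exiting. This does no harm, because the alarm affects the clock and the data only at the upper threshold, and a solution that gets
that far is already bound to exit. The inner and outer boxes separate blaming from computing in the same way.

Resetting is handled by recursion. A timer that restarts $M$ after longer and longer periods would not be enough. Limits of such runs
would have an infinite timer and arbitrary counters, and they need never stop. Lemma~\ref{lem:reset} excludes these limits.

The constant $N$ is very large, and our games are not generic, since many actions have the same effect on the opponent. The proof says
nothing about small games, or about games with randomly perturbed payoffs.

\Heading{Undecidability for related dynamics.}
The solutions of the \emph{best-response dynamics} are the curves $\theta\mapsto\bar a(e^\theta)$, $\theta\ge0$, where $a$ is a process
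in which $a_i(t)$ is a best response to $\bar a_{1-i}(t)$ for almost all $t\ge1$. In the \emph{replicator dynamics}, $a_i(t)$ gives the
action $a$ a probability proportional to
\[
 \exp\Bigl(\nu\Bigl(\zeta_i(a)+\int_0^tU_i(a,a_{1-i})\Bigr)\Bigr),
\]
with $\nu=1$. The initial scores $\zeta_i$ parametrize the fully mixed initial actions. \emph{Multiplicative weights} with rate $\nu>0$
is the same rule with the integral taken up to $\lfloor t\rfloor$.

\begin{theorem}\label{thm:other}
For $N\times N$ games with integer payoffs and a unique equilibrium, it is undecidable whether every solution of the best-response
dynamics converges to the equilibrium. It is also undecidable whether the replicator dynamics, or multiplicative weights with any fixed
rate, converges to it from all fully mixed initial actions.
\end{theorem}
\begin{proof}
We use $G(1)$, scaled to integer payoffs. A distribution proportional to $\exp(\nu S(a))$ has expected score at least
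$\max S-(\ln N)/\nu$. So all three dynamics are weakened fictitious plays, with $\epsilon(t)=O(1/t)$ for a constant that may depend on
$\nu$ and $\zeta$. If $M$ halts on $m$, they converge by Proposition~\ref{prop:halt}.

Suppose that $M$ does not halt on $m$. A solution of the best-response dynamics from $(*,*)$ gives an exact solution with
$x(1)=x^\circ$, and Proposition~\ref{prop:nohalt} applies.

For the other two dynamics, take $\zeta_i=t_0\,U_i(\cdot,*)+\zeta_i'$, with $t_0$ a large integer and $|\zeta_i'|<1$. Prefix the process
with $t_0$ rounds of $(*,*)$. From time $t_0$ on, the actions are $(C/t)$-best responses, where $C$ does not depend on $t_0$. In $G(1)$
the expected weight of $\bar a_i(t)$ is exactly $(1,x_i(t))$. So the argument with Markov's inequality in Proposition~\ref{prop:halt}
gives a $\delta$-solution with $x(t_0)=x^\circ$ and $\delta(t)\le C'/\sqrt t$, where $C'$ does not depend on $t_0$. For $t_0$ large,
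Proposition~\ref{prop:nohalt} shows that the empirical distributions have no limit, and hence neither do the actions. Convergence thus
fails on a nonempty open set of initial actions. \qed
\end{proof}

\end{document}
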